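\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\ev{\mathrm{ev}}

\title{Perelman's rigidity theorem without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perelman's proof of the soul conjecture rests on a rigidity theorem for distance non-increasing retractions of a non-negatively curved manifold onto its soul. In this article we extend that theorem to retractions onto arbitrary, possibly non-compact, submanifolds without boundary. No upper curvature bound is assumed. As an application, we show that a singular Riemannian foliation of an open non-negatively curved manifold that is positively curved at one point either has only one leaf, or has a leaf that is a point. This proves Wilking's conjecture on the completeness of dual leaves for these manifolds.
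\end{abstract}

\tableofcontents

\section{Introduction}

Several theorems about positive sectional curvature remain true when the curvature is only non-negative, and positive at a single point. The best known is the soul conjecture of Cheeger and Gromoll \cite{CG72}: an open manifold with such a metric is diffeomorphic to $\R^n$. Perelman \cite{Per94} deduced it from a rigidity theorem. A 1-Lipschitz, or \emph{short}, retraction onto the soul must be the nearest point projection, and it forces a flat through every point of the manifold unless the soul is a point.

His argument applies to short retractions onto any compact submanifold without boundary. It was developed further by Guijarro \cite{Gui00} and Wilking \cite{Wil07}. Compactness is used twice. First, one needs a normal vector of given length on which the retraction deviates most from the foot point projection. Second, one needs uniform lower bounds for the injectivity radius and for the distance to focal points. For a non-compact submanifold there need not be a maximum. Almost maxima do not help, since they may escape into regions where the curvature is arbitrarily large.

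The non-compact case comes up as soon as one applies the soul construction to a convex function that is not proper. To my knowledge it has remained open whether Perelman's theorem holds there. The first result of this article says that it does.

\begin{maintheorem}\label{th:A}
Let $M$ be a complete Riemannian manifold with $\sec\geq 0$, let $N\subseteq M$ be a submanifold without boundary, and let $P:M\to N$ be a short retraction.
\begin{enumerate}[(a)]
\item We have $P(\exp_p v)=p$ for all $p\in N$ and all normal vectors $v\in\nu_pN$. In particular, $P$ is the nearest point projection.
\item If $\gamma:\R\to N$ is a unit speed geodesic and $v$ is a parallel unit normal field along $\gamma$, then $(s,t)\mapsto\exp(sv(t))$ is a totally geodesic isometric immersion $\R^2\to M$.
\item $P$ is a submetry, and hence a Riemannian submersion of class $C^{1,1}$.
\end{enumerate}
\end{maintheorem}

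Our application concerns a singular Riemannian foliation $\F$ of $M$. The \emph{dual leaf} through a point is the set of all points that can be reached from it along curves perpendicular to the leaves. Wilking \cite{Wil07} proved that in positive curvature there is only one dual leaf, provided that $\F$ has more than one leaf. He conjectured that in non-negative curvature all dual leaves are complete. He verified this for isometric group actions, for regular foliations of compact manifolds, and for the fibres of the retraction onto the soul. Symmetric spaces were treated by Silva and Speran\c{c}a \cite{SS}. The conjecture is also what is missing in the regularity theory for submetries of Lytchak and Wilking \cite{LW}.

If the leaves of $\F$ are unbounded, then the soul construction adapted to $\F$ ends at a non-compact submanifold. For metric foliations of Euclidean space this submanifold is an affine leaf; see Gromoll--Walschap \cite{GW97} and Boltner \cite{Bol07}. We prove the corresponding statement for every non-negatively curved metric on $\R^n$.

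\begin{maintheorem}\label{th:B}
Let $\F$ be a singular Riemannian foliation of a complete, contractible manifold $M$ with $\sec\geq 0$. Then $\F$ has a closed, totally convex leaf $N$, and there is a short retraction $M\to N$.
\end{maintheorem}

The two theorems combine to the following result.

\begin{maintheorem}\label{th:C}
Let $M$ be a complete, non-compact manifold with $\sec\geq 0$, and suppose that all sectional curvatures at one point are positive. Let $\F$ be a singular Riemannian foliation of $M$ with more than one leaf.
\begin{enumerate}[(a)]
\item One leaf of $\F$ is a point, and all leaves are bounded.
\item $\F$ has only one dual leaf.
\end{enumerate}
In particular, Wilking's conjecture holds for $M$, and $M$ has no smooth Riemannian submersion onto a manifold $B$ with $0<\dim B<\dim M$.
\end{maintheorem}

We do not prove Wilking's conjecture in general. Theorem~\ref{th:C} says nothing about compact manifolds, and its proof does not apply if every point lies on a flat.

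Let me indicate which parts of the proofs are new.
\begin{enumerate}[(1)]
\item For Theorem~\ref{th:A} we use Perelman's variation, which pushes the foot point $p$ of a normal vector $v$ away from $y=P(\exp v)$. The new ingredient is a localization that produces no error term. We maximize $d(p,y)\cdot(c-2|v|-b(y))$, where $b$ is a convex exhaustion of $N$. The function $b(y)$ can only grow if $y$ fails to follow $p$ directly. In that case $d(p,y)$ grows as well, and a suitable shortening of $v$ makes the product increase. Thus the whole argument takes place in a compact cone.
\item For Theorem~\ref{th:B} we must exclude non-trivial foliations with bounded leaf space on a contractible manifold. For a submersion one can use Serre's theorem on the homology of loop spaces, compare \cite{FGLT15}. A singular foliation provides no fibration to which that theorem applies. Instead, we filter the space of paths ending on a leaf closure by length, in the spirit of \cite{Gro78}, and move the fundamental class into the leaf closure by a chain homotopy of bounded size.
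\end{enumerate}

Section~\ref{sec:review} collects the known results that we use. Theorem~\ref{th:A} is proved in Section~\ref{sec:retractions} and illustrated in Section~\ref{sec:special}. Theorems~\ref{th:B} and~\ref{th:C} are proved in Section~\ref{sec:foliations}. The required Morse theory of path spaces is deferred to an appendix.

\section{Convex sets and Riemannian foliations}\label{sec:review}

All Riemannian manifolds are smooth and connected, and submanifolds are smooth and embedded unless we say otherwise. A subset is \emph{totally convex} if it contains every geodesic segment whose end points it contains. A \emph{flat} is the image of a totally geodesic isometric immersion of $\R^2$.

\begin{remark}\label{rem:facts}
Let $M$ be complete with $\sec\geq0$. We use the following results.
\begin{enumerate}[(a)]
\item Suppose two geodesics of lengths $\ell_1$ and $\ell_2$ start at the same point at a right angle, and one of them is minimizing. Then their end points have distance at most $(\ell_1^2+\ell_2^2)^{1/2}$. Further, $t\mapsto d(\gamma(t),Z)^2-t^2$ is concave for every closed set $Z\neq\emptyset$ and every unit speed geodesic $\gamma$. Both statements follow from Toponogov's theorem \cite[Chapter~2]{CE75}.
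\item The Busemann function of a ray $\eta$ is $b_\eta(x):=\lim_{t\to\infty}(t-d(x,\eta(t)))$. Let $b$ be the supremum of the zero function and of the Busemann functions of all rays starting at a fixed point. Then $b$ is convex and 1-Lipschitz, and has compact sublevel sets \cite[Section~1]{CG72}. We call $b$ the \emph{Busemann exhaustion}. It is zero if $M$ is compact.
\item A non-empty, closed, totally convex subset $C$ is a topological manifold with possibly empty boundary $\partial C$, and its interior is a totally geodesic submanifold. If $\partial C\neq\emptyset$, then $d(-,\partial C)$ is concave on $C$ \cite[Theorems~1.6 and~1.10]{CG72}.
\item A locally Lipschitz, concave function $u$ on such a set $C$ has a gradient flow $\Phi_t:C\to C$, $t\geq0$. It consists of short maps, fixes the maximum points of $u$, and satisfies $\frac{d}{dt}u(\Phi_tx)=|\nabla u|^2(\Phi_tx)$ for almost all $t$. This goes back to Sharafutdinov \cite{Sha77}; see \cite[Chapter~16]{AKP24}.
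\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:shar}
In the situation of Remark~\ref{rem:facts}~(d), suppose that the set $C'$ of maximum points of $u$ is non-empty. Then there is a short retraction $C\to C'$.
\end{lemma}

\begin{proof}
Fix $z\in C'$. We have $d(\Phi_tx,z)\leq d(x,z)$, so concavity gives
\[
u(z)-u(\Phi_tx)\leq d(x,z)\,|\nabla u|(\Phi_tx).
\]
The left hand side is non-negative and non-increasing in $t$, and the right hand side is square integrable. Hence $u(\Phi_tx)\to u(z)$. By the Arzel\`a--Ascoli theorem, $\Phi_{t_i}$ converges locally uniformly for some sequence $t_i\to\infty$. The limit is a short retraction onto $C'$.
\end{proof}

\begin{definition}\label{def:srf}
A \emph{singular Riemannian foliation} of $M$ is a partition into connected, injectively immersed submanifolds, called leaves, such that:
\begin{enumerate}[(a)]
\item Every vector tangent to a leaf extends to a smooth vector field tangent to all leaves.
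\item A geodesic that is perpendicular to the leaves at one time is so at all times.
\end{enumerate}
It is \emph{regular} if all leaves have the same dimension. A subset is \emph{saturated} if it is a union of leaves.
\end{definition}

By (a), the dimension of the leaves is lower semicontinuous, and the diffeomorphisms that map every leaf to itself act transitively on each leaf. In particular, the closure of a saturated set is saturated.

\begin{remark}\label{rem:srf}
Let $\F$ be a singular Riemannian foliation of a complete manifold $M$. We use two theorems, neither of which involves curvature.
\begin{enumerate}[(a)]
\item The closures of the leaves are properly embedded submanifolds, and form a singular Riemannian foliation \cite{AR17}.
\item If $M$ is contractible and $\F$ is regular, then $\F$ has a closed leaf \cite{FGLT15}.
\end{enumerate}
\end{remark}

We also need the following well-known property.

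\begin{lemma}\label{lem:equi}
Let $\F$ be a singular Riemannian foliation of a complete manifold, and let $Z\neq\emptyset$ be closed and saturated. Then $d(-,Z)$ is constant on the closure of every leaf.
\end{lemma}

\begin{proof}
Let $\alpha$ be a smooth curve in a leaf disjoint from $Z$. A shortest geodesic from $\alpha(t)$ to $Z$ is perpendicular to the leaf through its end point, since that leaf lies in $Z$. Hence it is perpendicular to $\dot\alpha(t)$. By the first variation formula, the upper right Dini derivative of $d(\alpha(t),Z)$ is nowhere positive. The same holds for the reversed curve, so the function is constant. Continuity extends this to the closure.
\end{proof}

\section{Short retractions}\label{sec:retractions}

Throughout this section, $M$, $N$ and $P$ are as in Theorem~\ref{th:A}. As a retract, $N$ is closed and connected. The map $P$ sends a minimizing geodesic between two points of $N$ to a curve in $N$ that is not longer. Hence the intrinsic distance of $N$ is the restriction of the distance of $M$. It follows that $N$ is complete and totally geodesic, and so it has $\sec\geq0$. We let $b:N\to[0,\infty)$ be a Busemann exhaustion of $N$.

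In Section~\ref{sec:estimates} we provide two estimates. In Section~\ref{sec:normal} we prove part (a) of Theorem~\ref{th:A}, and in Section~\ref{sec:flats} we deduce parts (b) and (c).

\subsection{Two comparison estimates}\label{sec:estimates}

The first estimate says that $P(\exp_pv)$ lies at least as far out in $N$ as $p$.

\begin{lemma}\label{lem:busemann}
We have $b(P(\exp_pv))\geq b(p)$ for all $p\in N$ and $v\in\nu_pN$.
\end{lemma}

\begin{proof}
Let $\eta$ be a ray in $N$. We join $p$ to $\eta(t)$ by a minimizing geodesic inside $N$. It is perpendicular to $v$, so Remark~\ref{rem:facts}~(a) gives
\[
d(P(\exp_pv),\eta(t))\leq d(\exp_pv,\eta(t))\leq\big(|v|^2+d(p,\eta(t))^2\big)^{1/2}.
\]
The right hand side is $d(p,\eta(t))+o(1)$ as $t\to\infty$. Thus $b_\eta(P(\exp_pv))\geq b_\eta(p)$, and we take the supremum.
\end{proof}

The second estimate is Berger's version of the Rauch comparison theorem, together with its equality case.

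\begin{lemma}\label{lem:berger}
Consider a unit speed geodesic defined on $[s_0,s_1]$ along which $0\leq\sec\leq\kappa$, where $\kappa>0$ and $s_1-s_0<\pi/(2\sqrt\kappa)$. Let $J$ be a Jacobi field with $J'(s_0)=0$. Then $|J(s_1)|\leq|J(s_0)|$, and equality implies that $J$ is parallel on $[s_0,s_1]$.
\end{lemma}

\begin{proof}
In a parallel frame, let $Y$ solve the Jacobi equation $Y''+\mathcal RY=0$ with $Y(s_0)=\mathrm{id}$ and $Y'(s_0)=0$. By the upper curvature bound, $Y$ is invertible on $[s_0,s_1]$. The symmetric operator $U:=Y'Y^{-1}$ satisfies $U(s_0)=0$ and $U'=-U^2-\mathcal R\leq0$. Thus $U\leq0$, and $(|J|^2)'=2\langle UJ,J\rangle\leq0$. In case of equality $\langle UJ,J\rangle$ vanishes identically. Since $U$ is semidefinite, this gives $J'=UJ=0$.
\end{proof}

\subsection{The retraction along normal geodesics}\label{sec:normal}

\begin{proposition}\label{prop:normal}
We have $P(\exp_p sv)=p$ for every $p\in N$, every unit vector $v\in\nu_pN$, and every $s\geq0$.
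\end{proposition}

The proof has four steps. In Step~1 we set up an induction inside a compact cone, and define a function $\Psi$. In Steps~2 and~3 we show that $\Psi$ has no positive maximum. In Step~4 we complete the induction.

\subsubsection*{Step 1: The cone}

We fix $c>0$. For $R\geq0$ we consider the following statement.
\begin{itemize}
\item[$(S_R)$] We have $P(\exp_psv)=p$ for all unit vectors $v\in\nu_pN$ and all $s\in[0,R]$ with $b(p)+2s<c$.
\end{itemize}
The set $K:=\{b\leq c\}\subseteq N$ is compact. Let $\kappa>0$ be an upper bound for the sectional curvature of $M$ on the closed $c$-neighborhood of $K$. Let $\varepsilon>0$ be smaller than $\pi/(2\sqrt\kappa)$, and smaller than the injectivity radius of $N$ at every point of $K$.

We will show that $(S_R)$ implies $(S_{R+\varepsilon})$. This proves the proposition, because $(S_0)$ is trivial, $\varepsilon$ does not depend on $R$, and $c$ is arbitrary.

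Assume $(S_R)$. Let $Q$ be the compact set of all pairs $(v,s)$, where $v$ is a unit normal vector with foot point $p\in K$, and $R\leq s\leq R+\varepsilon$. On $Q$ we have the continuous maps
\[
y:=P(\exp_psv),\qquad \delta:=d(p,y),\qquad m:=c-2s-b(y),\qquad \Psi:=\delta\cdot m.
\]
We claim that
\begin{equation}\label{eq:claim}
\Psi\leq0\quad\text{on }Q.
\end{equation}

Suppose not, and let $(v,s)$ be a maximum point of $\Psi$. In Steps~2 and~3 the symbols $p$, $y$, $\delta$ and $m$ refer to this point. We have $\delta>0$ and $m>0$. Lemma~\ref{lem:busemann} gives
\begin{equation}\label{eq:inside}
b(p)+2s\leq b(y)+2s<c.
\end{equation}
So $(S_R)$ applies, and yields $P(\exp_pRv)=p$. Since $P$ is short, we get
\begin{equation}\label{eq:small}
0<\delta\leq s-R\leq\varepsilon.
\end{equation}

\subsubsection*{Step 2: The variation}

Let $\gamma:\R\to N$ be the unit speed geodesic with $\gamma(-\delta)=y$ and $\gamma(0)=p$. Let $v(t)$ be the parallel field along $\gamma$ with $v(0)=v$. It is normal, because $N$ is totally geodesic. We set
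\[
\mu:=\delta/m\qquad\text{and}\qquad q(t):=\exp\big((s-2\mu t)\,v(t)\big).
\]
By \eqref{eq:inside} and \eqref{eq:small}, the pair $(v(t),s-2\mu t)$ belongs to $Q$ for small $t\geq0$. We show that
\begin{equation}\label{eq:speed}
|\dot q(0)|^2\leq1+4\mu^2.
\end{equation}

Consider the Jacobi field $J(r):=\partial_t|_{t=0}\exp(rv(t))$ for $0\leq r\leq s$. It has $J(0)=\dot\gamma(0)$ and $J'(0)=0$, so it is perpendicular to the geodesic $r\mapsto\exp(rv)$. By \eqref{eq:inside} we have $s<c/2$, so the curvature along this geodesic is at most $\kappa$.

For $r\leq R$ and small $|t|$, \eqref{eq:inside} and $(S_R)$ give $P(\exp(rv(t)))=\gamma(t)$. Since $P$ is short, this implies $|J(r)|\geq1$ for all $r\in[0,R]$. We divide $[0,R]$ into intervals of length at most $\varepsilon$, and apply the equality case of Lemma~\ref{lem:berger} to one after the other. This shows that $J$ is parallel on $[0,R]$. In particular, $|J(R)|=1$ and $J'(R)=0$. Another application of Lemma~\ref{lem:berger}, now on $[R,s]$, gives $|J(s)|\leq1$. Finally, $\dot q(0)$ is the sum of $J(s)$ and a perpendicular vector of length $2\mu$. This proves \eqref{eq:speed}.

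\subsubsection*{Step 3: The derivative of $\Psi$}

The curve $y(t):=P(q(t))$ is Lipschitz, but we do not know that it is differentiable. By \eqref{eq:speed} there are a sequence $t_i\searrow0$ and a vector $u\in T_yN$ such that
\[
\exp_y^{-1}(y(t_i))=t_iu+o(t_i)\qquad\text{and}\qquad|u|^2\leq1+4\mu^2.
\]
Let $\xi:=\dot\gamma(-\delta)$ be the unit vector at $y$ that points towards $p$, and let $w:=|u-\xi|$. Then
\[
w^2=|u|^2-2\langle u,\xi\rangle+1\leq4\mu^2+2(1-\langle u,\xi\rangle).
\]
By \eqref{eq:small} and the choice of $\varepsilon$, the distance function of $N$ is smooth near $(p,y)$. The first variation formula gives
\begin{equation}\label{eq:delta}
d(\gamma(t_i),y(t_i))=\delta+t_i(1-\langle u,\xi\rangle)+o(t_i)\geq\delta+t_i\big(\tfrac12w^2-2\mu^2\big)+o(t_i).
\end{equation}

Next we estimate the second factor of $\Psi$. The function $b\circ\gamma$ is convex, and $b(p)\leq b(y)$ by Lemma~\ref{lem:busemann}. Hence $b\circ\gamma\leq b(y)$ on $[-\delta,0]$. The distance between $y(t_i)$ and $\gamma(-\delta+t_i)=\exp_y(t_i\xi)$ is $t_iw+o(t_i)$, and $b$ is 1-Lipschitz. Thus $b(y(t_i))\leq b(y)+t_iw+o(t_i)$, and so
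\begin{equation}\label{eq:m}
c-2(s-2\mu t_i)-b(y(t_i))\geq m+t_i(4\mu-w)+o(t_i).
\end{equation}

For large $i$ the right hand sides of \eqref{eq:delta} and \eqref{eq:m} are positive. We multiply the two inequalities and use $\delta=\mu m$:
\begin{align*}
\Psi(v(t_i),s-2\mu t_i)-\Psi(v,s)&\geq t_i\,m\big(\tfrac12w^2-2\mu^2+4\mu^2-\mu w\big)+o(t_i)\\
&=\tfrac12\,t_i\,m\big((w-\mu)^2+3\mu^2\big)+o(t_i).
\end{align*}
This is positive for large $i$, which contradicts the choice of $(v,s)$. Thus \eqref{eq:claim} holds.

\subsubsection*{Step 4: The induction step}

Let $v\in\nu_pN$ be a unit vector, and let $s_1\in[R,R+\varepsilon]$ satisfy $b(p)+2s_1<c$. Let $I$ be the set of all $s\in[R,s_1]$ with $\delta(v,s)=0$. It is closed, and it contains $R$ by $(S_R)$.

For $s\in I$ we have $m(v,s)=c-2s-b(p)>0$. Hence $m(v,s')>0$ for all $s'$ near $s$, and then \eqref{eq:claim} forces $\delta(v,s')=0$. So $I$ is also open in $[R,s_1]$, and therefore contains $s_1$. This proves $(S_{R+\varepsilon})$, and with it Proposition~\ref{prop:normal}.\qed

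\subsection{Flats and horizontal lifts}\label{sec:flats}

From here on, the argument is the same as in the compact case \cite{Per94}.

\begin{proof}[Proof of Theorem~\ref{th:A}]
The formula in (a) is Proposition~\ref{prop:normal}. If $p\in N$ is a nearest point to $q\in M$, then $q=\exp_pv$ for a normal vector $v$, and so $p=P(q)$.

For (b) we write $F(s,t):=\exp(sv(t))$. By (a) we have $P(F(s,t))=\gamma(t)$, and hence $|\partial_tF|\geq1$. For fixed $t$, the Jacobi field $\partial_tF$ has length one and vanishing derivative at $s=0$. On every compact $s$-interval the curvature is bounded, so repeated use of Lemma~\ref{lem:berger} shows that $\partial_tF$ is parallel. Thus $F$ is an isometric immersion with $\nabla_s\partial_sF=\nabla_s\partial_tF=0$. Each curve $F(s,-)$ has unit speed, and the short map $P$ sends it to the unit speed geodesic $\gamma$. It is therefore locally minimizing, so that $\nabla_t\partial_tF=0$. Hence $F$ is totally geodesic.

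For (c), let $q=\exp_pv$ with $v\in\nu_pN$, and let $p'\in N$. We transport $v$ along a minimizing geodesic in $N$ from $p$ to $p'$. By (a) and (b), the curve $\exp(v(t))$ has length $d(p,p')$ and joins $q$ to $P^{-1}(p')$. Thus $P$ maps every ball around $q$ onto the ball of the same radius around $p$, i.e., it is a submetry. A submetry between complete Riemannian manifolds is a Riemannian submersion of class $C^{1,1}$ \cite{BG00}.
\end{proof}

\begin{corollary}\label{cor:flats}
In the situation of Theorem~\ref{th:A}, suppose that $0<\dim N<\dim M$. Then every point of $M$ lies on a flat.
\end{corollary}

\begin{proof}
Every point is of the form $\exp_p(sv)$ for a unit normal vector $v$. We apply Theorem~\ref{th:A}~(b) to any geodesic of $N$ through $p$.
\end{proof}

\section{Special cases}\label{sec:special}

We spell out Theorem~\ref{th:A} for hypersurfaces and for minimum sets of convex functions, and give two examples. In both corollaries, $M$ is complete with $\sec\geq0$.

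\begin{corollary}
Suppose $M$ has a short retraction onto a hypersurface $N$ without boundary. Then $\exp:\nu N\to M$ is a Riemannian covering, where $\nu N$ carries the local product metric.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:A}~(b), the map is a local isometry. Its domain is complete.
\end{proof}

The next statement is the soul conjecture for convex functions that need not be proper.

\begin{corollary}
Suppose the minimum set of a non-constant convex function on $M$ is a non-empty submanifold $N$ without boundary. Then the nearest point projection $M\to N$ is well-defined, and is a submetry. If all sectional curvatures at one point of $M$ are positive, then $N$ is a point.
\end{corollary}

\begin{proof}
Convex functions are locally Lipschitz, so Lemma~\ref{lem:shar} provides a short retraction onto $N$. Now we use Theorem~\ref{th:A} and Corollary~\ref{cor:flats}.
\end{proof}

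\begin{example}
In higher codimension there is no local splitting. Let $\R$ act on $\C\times\C\times\R$ by $\theta\cdot(z_1,z_2,t):=(e^{i\theta}z_1,e^{i\theta}z_2,t+\theta)$. The quotient $M$ has $\sec\geq0$. Setting $z_2$ to zero defines a short retraction onto the non-compact surface $N=(\C\times\{0\}\times\R)/\R$, whose normal bundle is not flat. The factors $\C$ can be replaced by any complete, rotationally symmetric planes of non-negative curvature, including ones whose curvature is unbounded.
\end{example}

\begin{example}
The absence of a boundary is essential. Let $N:=[-1,1]\times\{0\}\subseteq\R^2$. The map that fixes $N$ and sends $(0,1)$ to $(\frac14,0)$ is short. Since $N$ is an interval, this map extends to a short retraction $\R^2\to N$, which is not the nearest point projection.
\end{example}

\section{Riemannian foliations of open manifolds}\label{sec:foliations}

In Section~\ref{sec:soul} we carry out the soul construction with saturated sets. In Section~\ref{sec:top} we prove a topological statement that needs no curvature assumption. In Section~\ref{sec:proofs} we combine both with Theorem~\ref{th:A}.

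\subsection{A saturated soul}\label{sec:soul}

The following is an adaptation of the construction of Cheeger and Gromoll \cite{CG72}. For Euclidean space, compare \cite{Bol07}.

\begin{proposition}\label{prop:soul}
Let $\F$ be a singular Riemannian foliation of a complete manifold $M$ with $\sec\geq0$. Then there is a closed, totally convex, saturated submanifold $N$ without boundary such that:
\begin{enumerate}[(a)]
\item There is a short retraction $M\to N$.
\item For every leaf $L$, the function $d(-,\overline L)$ is bounded on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix a leaf $L_0$ and a point $p_0\in L_0$, and set $r:=d(-,\overline{L_0})$. By Lemma~\ref{lem:equi}, the leaf $L_q$ through a point $q$ satisfies
\begin{equation}\label{eq:equi}
d(p_0,\overline{L_q})=d(\overline{L_0},\overline{L_q})=r(q).
\end{equation}

First we construct a non-empty, closed, totally convex, saturated set $C_0$ on which $r$ is bounded, together with a short retraction $M\to C_0$. If $r$ is bounded, we take $C_0:=M$.

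Otherwise, the closed saturated sets $Z_t:=\{r\geq t\}$ are non-empty for all $t>0$. The functions $h_t:=t-d(-,Z_t)$ are 1-Lipschitz. By Lemma~\ref{lem:equi} they are constant on leaves and vanish on $L_0$. Along some sequence $t_i\to\infty$ they converge locally uniformly to a function $h$. By Remark~\ref{rem:facts}~(a), the second derivative of $d(-,Z_t)$ along a unit speed geodesic outside $Z_t$ is at most $1/d(-,Z_t)$, in the sense of distributions. Hence $h$ is convex. We set $C_0:=\{h\leq0\}$, and obtain the retraction by applying Lemma~\ref{lem:shar} to $-\max(h,0)$.

Suppose there were points $q_i\in C_0$ with $r(q_i)\to\infty$. Shortest geodesics from $p_0$ to $\overline{L_{q_i}}$ lie in $C_0$, and by \eqref{eq:equi} the function $r$ grows at unit speed along them. A subsequence converges to a ray $\eta$ in $C_0$ with $r(\eta(s))=s$. Then $h_t(\eta(s))=s$ for $t\geq s$, and so $h(\eta(s))=s$. This contradicts $\eta\subseteq C_0$. Thus $r\leq D$ on $C_0$, for some $D$.

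Now suppose that a non-empty, closed, totally convex, saturated set $C_j\subseteq C_0$ is given, and that $\partial C_j\neq\emptyset$. A diffeomorphism that maps every leaf to itself preserves $C_j$, and hence $\partial C_j$. So $\partial C_j$ is saturated, and the concave function $d(-,\partial C_j)$ on $C_j$ is constant on leaf closures. By \eqref{eq:equi}, every leaf closure in $C_j$ meets the compact ball of radius $D$ around $p_0$. The function therefore attains its maximum.

The maximum set $C_{j+1}$ is again closed, totally convex and saturated, and Lemma~\ref{lem:shar} gives a short retraction $C_j\to C_{j+1}$. The distance to $\partial C_j$ is not constant on any open subset of $C_j$, so $\dim C_{j+1}<\dim C_j$. After finitely many steps we arrive at a set $N$ without boundary. Composing the retractions gives (a). For (b), Lemma~\ref{lem:equi} shows that $d(-,\overline L)\leq D+d(\overline{L_0},\overline L)$ on $N$.
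\end{proof}

\subsection{Transnormal submanifolds of contractible manifolds}\label{sec:top}

We call a submanifold $L$ \emph{transnormal} if every geodesic that meets $L$ perpendicularly at one time is perpendicular to $L$ whenever it meets $L$.

\begin{proposition}\label{prop:top}
Let $M$ be a complete, contractible Riemannian manifold, and let $L\subseteq M$ be a connected, properly embedded, transnormal submanifold without boundary. If $d(-,L)$ is bounded, then $L=M$.
\end{proposition}

We assume these hypotheses for the rest of this subsection. Homology has coefficients in $\mathbb Z/2$. For $A\subseteq M$ and $T>0$ we consider the space
\[
\Omega_A^T:=\Big\{\alpha\in H^1([0,1],M)\ \Big|\ \alpha(0)\in A,\ \alpha(1)\in L,\ \textstyle\int_0^1|\dot\alpha|^2<T^2\Big\}.
\]
Its elements have length less than $T$. We write $\ev_t(\alpha):=\alpha(t)$, and we denote by $e:\Omega_A^T\to L$ the end point map.

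We choose a smooth, locally finite triangulation of $M$. After subdividing, we can assume that every affine path $[0,1]\to\tau$ in a closed simplex $\tau$ has speed at most one in $M$. The next lemma says that the homology of the spaces $\Omega_\tau^T$ is controlled uniformly in $\tau$.

\begin{lemma}\label{lem:uniform}
For every $T>0$ there are $T^+>T$ and a graded subspace $W\subseteq H_*(L)$ such that the following holds for every simplex $\tau$.
\begin{enumerate}[(a)]
\item $e_*H_*(\Omega_\tau^T)\subseteq W\subseteq e_*H_*(\Omega_\tau^{T^+})$.
\item A class in $H_*(\Omega_\tau^T)$ that is annihilated by $e_*$ vanishes in $H_*(\Omega_\tau^{T^+})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a:=2+\sup d(-,L)$. Given $\tau$, we choose a vertex of $\tau$ and a shortest geodesic from it to a point $q\in L$. We join the points of $\tau$ to that vertex by affine paths. Concatenation, as in Remark~\ref{rem:morse}~(b), gives maps
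\[
\Omega_\tau^{S}\to\Omega_q^{S+a}\qquad\text{and}\qquad\Omega_q^{S}\to\Omega_\tau^{S+a}
\]
for all $S>0$. They commute with $e$, and up to homotopy with the inclusions. The composite $\Omega_\tau^S\to\Omega_\tau^{S+2a}$ is homotopic to the inclusion: one cancels the geodesic against its reverse, and slides the initial point back along the affine path.

We choose a regular number $T_1\geq T+a$ in the sense of Appendix~\ref{sec:app}. Lemma~\ref{lem:constant} provides $T_2>T_1$ and $W$, both independent of $q$. The assertions follow with $T^+:=T_2+a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Let $n:=\dim M$. By induction on $j\leq n$ we construct a number $T_j$ and, for every simplex $\tau$ of dimension $i\leq j$, a singular $i$-chain $\varphi(\tau)$ in $\Omega_\tau^{T_j}$. These chains will satisfy
\[
\partial\varphi(\tau)=\varphi(\partial\tau),
\]
and each vertex will be sent to a single path. For a vertex we take a shortest geodesic to $L$, and we choose $T_0>\sup d(-,L)$.

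Suppose $\varphi$ is given up to dimension $j<n$. Let $W$ and $T_j^+$ be associated to $T_j$ by Lemma~\ref{lem:uniform}. For a $(j+1)$-simplex $\tau$, the chain $\varphi(\partial\tau)$ is a cycle in $\Omega_\tau^{T_j}$, and we set
\[
\omega(\tau):=e_*[\varphi(\partial\tau)]\in W_j.
\]
If $j=0$, this is the class of two points in the connected manifold $L$, so $\omega=0$.

If $j\geq1$, we modify $\varphi$ so that $\omega$ vanishes. Since $\partial\partial=0$, the simplicial cochain $\omega$ is a cocycle. As $M$ is contractible, $\omega$ is the coboundary of a $j$-cochain $\chi$ with values in $W_j$. By Lemma~\ref{lem:uniform}~(a), for every $j$-simplex $\sigma$ there is a cycle $z_\sigma$ in $\Omega_\sigma^{T_j^+}$ with $e_*[z_\sigma]=\chi(\sigma)$. We replace $\varphi(\sigma)$ by $\varphi(\sigma)+z_\sigma$. This does not change $\partial\varphi(\sigma)$, and afterwards $\omega=0$.

In both cases, Lemma~\ref{lem:uniform}~(b) shows that $\varphi(\partial\tau)$ bounds a chain $\varphi(\tau)$ in $\Omega_\tau^{T_{j+1}}$, where $T_{j+1}:=(T_j^+)^+$. This completes the induction.

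For $t\in[0,1]$ we consider the sum
\[
z_t:=\sum_{\dim\tau=n}(\ev_t)_\#\varphi(\tau).
\]
The summand for $\tau$ is supported in the $T_n$-neighborhood of $\tau$. Bounded subsets of $M$ meet only finitely many simplices. Hence $z_t$ is a locally finite cycle, and the homotopy $\ev_t$ gives a locally finite homology between $z_0$ and $z_1$.

The chain map $(\ev_0)_\#\varphi$ fixes the vertices, and sends each simplex $\tau$ to a chain in $\tau$. By the acyclic carrier theorem, it is chain homotopic to the standard inclusion of simplicial into singular chains, through a chain homotopy that is also carried by the simplices. So $z_0$ represents the fundamental class of $M$ in locally finite homology, and so does $z_1$. The fundamental class has non-zero image in $H_n(M,M\setminus\{x\})$ for every $x\in M$. Since $z_1$ is supported in $L$, it follows that $L=M$.
\end{proof}

\begin{corollary}\label{cor:oneleaf}
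Let $\F$ be a singular Riemannian foliation of a complete, contractible manifold $M$. If $d(-,\overline L)$ is bounded for every leaf $L$, then $\F$ has only one leaf.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:srf}~(a), each $\overline L$ satisfies the hypotheses of Proposition~\ref{prop:top}. Hence all leaves are dense. Since the dimension of the leaves is lower semicontinuous, $\F$ is regular. By Remark~\ref{rem:srf}~(b) one leaf is closed, and this leaf is $M$.
\end{proof}

\subsection{Totally convex leaves and dual leaves}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $N$ be the submanifold of Proposition~\ref{prop:soul}. It is complete, and its intrinsic distance is the restriction of the distance of $M$. As a retract of $M$, it is contractible. Since $N$ is saturated and totally geodesic, $\F$ restricts to a singular Riemannian foliation of $N$. By Proposition~\ref{prop:soul}~(b) and Corollary~\ref{cor:oneleaf}, $N$ is a single leaf.
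\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By the soul theorem and Perelman's solution of the soul conjecture \cite{CG72,Per94}, $M$ is diffeomorphic to $\R^n$. Theorem~\ref{th:B} provides a closed leaf $N$ and a short retraction $M\to N$. Since $\F$ has more than one leaf, $\dim N<\dim M$. A point of positive curvature lies on no flat, so Corollary~\ref{cor:flats} shows that $N$ is a point $p$. By Lemma~\ref{lem:equi}, every leaf lies in a distance sphere around $p$. This proves (a).

Every geodesic starting at $p$ is perpendicular to the leaf $\{p\}$, and hence to all leaves. These geodesics cover $M$, so the dual leaf through $p$ is $M$. This proves (b).

In particular, the only dual leaf is complete. For the foliation with one leaf, the dual leaves are points, and these are complete as well. Finally, the components of the fibres of a smooth Riemannian submersion form a regular Riemannian foliation. By (a), its leaves have dimension $0$ or $\dim M$.
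\end{proof}

\begin{remark}
The proof uses only that some point of $M$ lies on no flat. Under this weaker assumption the soul is still a point, by the compact case of Corollary~\ref{cor:flats}.
\end{remark}

\appendix

\section{Paths ending on a transnormal submanifold}\label{sec:app}

Let $M$ be complete, and let $L\subseteq M$ be a properly embedded submanifold without boundary. We use the path spaces $\Omega_q^T$ of Section~\ref{sec:top}, and write $\Omega_q$ for their union over all $T$. A number is \emph{critical for $q$} if it is the length of a geodesic, possibly constant, that starts at $q$ and ends perpendicularly on $L$. A number $T>0$ is \emph{regular} if no geodesic of length $T$ is perpendicular to $L$ at both ends.

\begin{remark}\label{rem:morse}
We recall some standard facts. Parts (a) and (c) follow from the finite-dimensional approximation by broken geodesics \cite[\S16]{Mil63}, in which one lets end points vary in $L$.
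\begin{enumerate}[(a)]
\item If $T$ is not critical for $q$, then $H_*(\Omega_q^T)$ is finite-dimensional. If no number in $[T,T']$ is critical for $q$, then $\Omega_q^T\subseteq\Omega_q^{T'}$ is a homotopy equivalence.
\item Let $\beta:[0,1]\to M$ be a smooth path from $q'$ to $q$ of speed at most $a$. We obtain a map $\Omega_q^T\to\Omega_{q'}^{T+a}$ by running through $\beta$ in time $a/(a+T)$, and then through the given path. This map commutes with $e$, and up to homotopy with the inclusions. Its composite with the map of the reversed path is homotopic to the inclusion $\Omega_q^T\subseteq\Omega_q^{T+2a}$.
\item Almost every $T>0$ is regular. Indeed, the squares of the other numbers are critical values of the energy on countably many finite-dimensional manifolds of broken geodesics from $L$ to $L$, so Sard's theorem applies.
\item The homotopy fibre of $e:\Omega_q\to L$ is the loop space of $M$. If $M$ is contractible, then $e$ identifies the direct limit of the spaces $H_*(\Omega_q^T)$ with $H_*(L)$.
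\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:constant}
Suppose that $M$ is contractible, and that $L$ is connected and transnormal. For every regular $T_1$ there are $T_2>T_1$ and a graded subspace $W\subseteq H_*(L)$ such that the following holds for every $q\in L$.
\begin{enumerate}[(a)]
\item $e_*H_*(\Omega_q^{T_1})=W$.
\item A class in $H_*(\Omega_q^{T_1})$ that is annihilated by $e_*$ vanishes in $H_*(\Omega_q^{T_2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be regular and $q\in L$. Since $L$ is transnormal, $T$ is not critical for $q$. A limit of geodesics that end perpendicularly on $L$ does so, too. Hence there is $a\in(0,T)$ such that no number in $[T-a,T+2a]$ is critical for any point $q'$ with $d(q,q')\leq a$. For such a point, a shortest geodesic between $q$ and $q'$ gives maps
\[
\Omega_{q'}^{T-a}\to\Omega_q^{T}\to\Omega_{q'}^{T+a}\to\Omega_q^{T+2a}.
\]
By Remark~\ref{rem:morse}~(a) and~(b), both composites of two consecutive maps are isomorphisms in homology. Hence so is the middle map, and we obtain an isomorphism
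\[
H_*(\Omega_q^T)\cong H_*(\Omega_{q'}^{T+a})\cong H_*(\Omega_{q'}^T).
\]
It commutes with $e_*$. For two regular numbers $T<T'$ and $q'$ sufficiently close to $q$, the two isomorphisms also commute with the inclusions. Therefore, the subspace $e_*H_*(\Omega_q^T)$ and the rank of $H_*(\Omega_q^T)\to H_*(\Omega_q^{T'})$ are locally constant in $q\in L$. They are constant, since $L$ is connected. This defines $W$ and proves (a).

Now we fix $q_0\in L$. The space $H_*(\Omega_{q_0}^{T_1})$ is finite-dimensional. By Remark~\ref{rem:morse}~(c) and~(d), there is a regular $T_2>T_1$ such that the kernel of $e_*$ on this space vanishes in $H_*(\Omega_{q_0}^{T_2})$. Equivalently, the map $H_*(\Omega_{q_0}^{T_1})\to H_*(\Omega_{q_0}^{T_2})$ has rank $\dim W$. The corresponding map then has rank $\dim W$ for every $q\in L$. Since $e_*$ factors through it and has the same rank, the two maps have the same kernel. This is (b).
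\end{proof}

\end{document}
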